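\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\NEL}{NumExpLoc}
\DeclareMathOperator{\NEG}{NumExpGlob}
\DeclareMathOperator{\df}{defect}
\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algorithm}{Algorithm}

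\title{The exact number of experiments\\ for global identifiability of ODE models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some parameters of an ODE model can be recovered only by combining several experiments. Ovchinnikov, Pillay, Pogudin, and Scanlon found the number $r$ of experiments required for local identifiability and showed that global identifiability requires either $r$ or $r+1$. We give necessary and sufficient conditions that decide between these two values for every rational model. One condition is a formula in terms of identifiability defects. Another says that the extra experiment can be omitted precisely when an explicit matrix of first-order sensitivities is observable.

The second condition reduces the computation of the exact number, with polynomially many arithmetic operations, to one single-experiment global identifiability test. We prove a converse reduction and show that the problem is at least as hard as tensor isomorphism. Thus the error of one cannot be removed in polynomial time unless tensor isomorphism can be decided in polynomial time.

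The first condition gives closed formulas for infinite families. For a compartment model on a tree with $n$ vertices, one leak, one observed compartment, and rates affine in a constant input, both numbers equal $\min(n+1,5)$.
\end{abstract}

\section{Introduction}

A function of the parameters of an ODE model is globally identifiable if ideal input-output data determine its value, and locally identifiable if they leave finitely many possibilities. Repeating an experiment with the same parameters and new generic initial conditions and inputs may enlarge both classes of functions. Let $\NEG(\Sigma)$ and $\NEL(\Sigma)$ be the numbers of experiments at which the two classes reach their final size for a model $\Sigma$.

The main theorem of Ovchinnikov, Pillay, Pogudin, and Scanlon \cite[Theorem~3.1]{OPPS} states that
\begin{equation}\label{eq:old}
\begin{gathered}
\NEL(\Sigma)=\min\{r\mid \df(\Sigma_r)=\df(\Sigma_{r+1})\},\\
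\NEL(\Sigma)\leqslant \NEG(\Sigma)\leqslant \NEL(\Sigma)+1.
\end{gathered}
\end{equation}
Here $\df(\Sigma_r)$ counts the degrees of freedom left in the parameters after $r$ experiments. Together with Sedoglavic's algorithm \cite{Sed}, this gives $\NEL(\Sigma)$ in randomized polynomial time. It does not tell which of the two values $\NEG(\Sigma)$ takes, and the question was left undecided in \cite{OPPS} even for two models with three compartments.

The exact value can in principle be found by elimination. One computes the input-output equations and tests their coefficients for identifiability in the replicated model \cite[Section~4]{allident}. Elimination and computations with the resulting fields have since become much faster in practice \cite{DGHP,DP,DPR}, but this route requires generators of the field of all multi-experiment identifiable functions, which can be very large. In the related setting of linear measurements on a variety, Gesmundo, Grosdos, and Uschmajew \cite{GGU} also obtain a bound with one extra measurement, and they illustrate by examples when it is needed.

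We prove the following.
\begin{itemize}
\item The inequalities in \eqref{eq:old} can be replaced by exact formulas for $\NEG(\Sigma)$, with no additional hypothesis on the model (Theorem~\ref{thm:main}).
\item The effect of one extra experiment can be described for each function separately and after any number of experiments (Theorem~\ref{thm:function}).
\item Computing $\NEG(\Sigma)$ is equivalent, under randomized polynomial reductions, to testing single-experiment global identifiability. It is at least as hard as tensor isomorphism (Theorem~\ref{thm:complexity}).
\item For compartment models on trees with controlled rates, both numbers are given by a closed formula (Theorem~\ref{thm:trees}). With Proposition~\ref{prop:cycle}, this proves the stabilization conjectured in \cite[Remark~6.11]{OPPS}; see Remark~\ref{rem:leak} for the convention on leaks.
\end{itemize}

Two ideas are used for the exact formulas. The first is to reuse what $r$ experiments identify globally as prior knowledge for $r-1$ of them. The second is that the tangent space to the variety of possible outcomes carries all the information that an extra experiment would add. The first has an analogue in rigidity theory, where a graph that stays rigid after the deletion of any vertex is globally rigid \cite{Tan}. The second is inspired by the recovery of canonical bases from jet spaces by Pillay and Ziegler \cite{PZ}; here the first jet is enough.

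Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:results} states the results. The exact formulas are proved in Section~\ref{sec:proof}. Section~\ref{sec:alg} treats the algorithm and the hardness results, and Section~\ref{sec:trees} the compartment models. Section~\ref{sec:mt} extends the first idea to arbitrary stable theories.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fields and derivations}

All fields contain $\C$, and all automorphisms and derivations are over $\C$. For subfields $M,L$ of a common field, $ML$ is their compositum, and $\trdeg_M L$ means $\trdeg_M ML$. The notation $\C\langle\bar v\rangle$ stands for the field generated by $\bar v$ and all its derivatives. We use four standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $\bar w$ be algebraically independent over $L$, and let $M,M_1\subset L$ be subfields. Then $M(\bar w)\cap L=M$ and $\trdeg_{M(\bar w)}M_1=\trdeg_M M_1$. Moreover, $L$ is algebraically closed in $L(\bar w)$.
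\item\label{F2} Let $\Delta$ be a derivation of $L$, and let $M\subset M_1\subset L$ with $M_1$ algebraic over $M$. If $\Delta(M)\subset M_1$, then $\Delta(M_1)\subset M_1$. This follows by differentiating minimal polynomials.
\item\label{F3} If $\Omega$ is algebraically closed and $M\subset\Omega$, then the fixed field of $\operatorname{Aut}(\Omega/M)$ is $M$.
\item\label{F4} An affine variety $X$ over $\Omega$ has a \emph{field of definition}: the smallest subfield over which its ideal can be generated. An automorphism $\sigma$ of $\Omega$ satisfies $\sigma(X)=X$ if and only if it fixes this field pointwise.
\end{enumerate}

\subsection{Identifiability}

An \emph{algebraic differential model} is a system
\begin{equation}\label{eq:sigma}
\Sigma:\qquad \bar x'=\bar f(\bar x,\bar\mu,\bar u),\qquad \bar y=\bar g(\bar x,\bar\mu,\bar u),
\end{equation}
where $\bar f,\bar g$ are rational functions over $\C$. It has $n$ states $\bar x$, $\ell$ parameters $\bar\mu$, inputs $\bar u$, and outputs $\bar y$. We put $k:=\C(\bar\mu)$.

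The \emph{replica} $\Sigma_r$ consists of $r$ copies of \eqref{eq:sigma} in variables $\bar x_i,\bar u_i,\bar y_i$, all with the same $\bar\mu$. In a generic solution of $\Sigma_r$, the $\bar x_i$, the $\bar u_i$, and all derivatives of the $\bar u_i$ are algebraically independent over $k$. The outputs and the derivatives of the states are given by \eqref{eq:sigma}, and $\bar\mu'=0$. We use the same letters for the variables and for a generic solution. The next definition is that of \cite{OPPS}; its analytic meaning is established in \cite{HOPY}.

\begin{definition}[Numbers of experiments]
For $r\geqslant0$, let
\[
\E_r:=\C\langle\bar y_1,\bar u_1,\ldots,\bar y_r,\bar u_r\rangle,\qquad
G_r:=k\cap\E_r,\qquad
L_r:=\{h\in k\mid h\text{ is algebraic over }\E_r\}.
\]
The elements of $G_r$ and $L_r$ are \emph{globally} and \emph{locally identifiable from $r$ experiments}, respectively. The number $\NEG(\Sigma)$ is the least $r\geqslant1$ with $G_r=\bigcup_sG_s$, and $\NEL(\Sigma)$ is the least $r\geqslant1$ with $L_r=\bigcup_sL_s$.
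\end{definition}

The restriction $r\geqslant 1$ matters only when nothing outside $\C$ is identifiable.

\begin{definition}[Relative defect]
For a subfield $B\subset k$ and $r\geqslant0$, set
\[
\df(\Sigma_r\mid B):=\trdeg_{B\E_r}k,\qquad \df(\Sigma_r):=\df(\Sigma_r\mid\C).
\]
Thus the functions in $B$ are treated as known.
\end{definition}

\begin{definition}[Sensitivity matrix]\label{def:theta}
Let $N:=n+\ell$ and
\[
\bar z:=(\bar x,\bar u,\ldots,\bar u^{(N)}),\qquad
\bar a:=(\bar y,\ldots,\bar y^{(N)},\bar u,\ldots,\bar u^{(N)}).
\]
By \eqref{eq:sigma}, the entries of $\bar a$ lie in $k(\bar z)$. Let $J$ be the Jacobian matrix of $\bar a$ with respect to $\bar z$, with one row for each entry of $\bar z$. The \emph{sensitivity matrix} $\Theta$ consists of the nonzero rows of the reduced row echelon form of $J$. We write $\bar z_i,\bar a_i,\Theta_i$ for these objects in the $i$-th experiment.
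\end{definition}

No derivatives with respect to the parameters occur in $\Theta$. It records how the observed quantities vary with one another when the initial conditions and the inputs are perturbed.

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
For every model $\Sigma$ with $\ell$ parameters and every $r\geqslant1$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\NEG(\Sigma)\leqslant r$;
\item $\df(\Sigma_{r-1}\mid G_r)=\df(\Sigma_r)$;
\item $\trdeg_{\C}G_r+\df(\Sigma_r)=\ell$;
\item the entries of $\Theta_1$ belong to $\E_r$.
\end{enumerate}
Furthermore, $\NEL(\Sigma)\leqslant r$ if and only if the entries of $\Theta_1$ are algebraic over $\E_r$.
\end{theorem}

Thus $\NEG(\Sigma)$ is the least $r$ satisfying any one of (b), (c), (d). To use (b), it is enough to know a part of $G_r$.

\begin{corollary}\label{cor:cert}
Let $r\geqslant1$.
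\begin{enumerate}[label=\textup{(\arabic*)}]
\item If a subfield $B\subset G_r$ satisfies $\df(\Sigma_{r-1}\mid B)=\df(\Sigma_r)$, then $\NEG(\Sigma)\leqslant r$.
\item Suppose that $\df(\Sigma_{r-1})=\df(\Sigma_r)+1$. Then $\NEG(\Sigma)=r$ if and only if at least one function is globally identifiable from $r$ experiments without being locally identifiable from $r-1$.
\end{enumerate}
\end{corollary}

The upper bound in \eqref{eq:old} is the case $B=\C$ of part (1). The next theorem does not require the defects to have stabilized.

\begin{theorem}\label{thm:function}
If $h\in L_r$, then the minimal polynomial of $h$ over $\E_{r+1}$ has all its coefficients in $G_{r+1}$. In particular, for every $r$,
\[
\trdeg_{\C}G_r\leqslant\trdeg_{\C}L_r\leqslant\trdeg_{\C}G_{r+1}.
\]
\end{theorem}

In other words, after one more experiment the candidate values of $h$ no longer depend on the initial conditions or the inputs.

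We measure complexity as in \cite[Section~6.1]{OPPS}. A model is given by a straight-line program for the numerators and denominators of $\bar f,\bar g$. Its size is the larger of the program length and the number of variables. An algorithm is \emph{polynomial} if it uses polynomially many operations in the ground field. \emph{Tensor isomorphism} asks whether two given tensors in $\C^d\otimes\C^d\otimes\C^d$ lie in the same $\mathrm{GL}_d(\C)^3$-orbit.

\begin{theorem}\label{thm:complexity}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item[]
\item A polynomial Monte Carlo algorithm computes $r=\NEL(\Sigma)$ and a model $\Sigma^\sharp$ with a distinguished parameter $\nu$ such that
\[
\NEG(\Sigma)=\begin{cases}r&\text{if $\nu$ is globally identifiable from one experiment in }\Sigma^\sharp,\\ r+1&\text{otherwise.}\end{cases}
\]
\item Fix $r\geqslant1$, and consider the problem of computing $\NEG$ for models with $r$ parameters and $\NEL=r$. Single-experiment global identifiability in arbitrary models has a polynomial Monte Carlo reduction to this problem. Tensor isomorphism has a deterministic polynomial reduction to it.
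\end{enumerate}
\end{theorem}

Graph isomorphism reduces to tensor isomorphism, and so do the isomorphism problems for algebras and cubic forms \cite{GQ}. A polynomial algorithm for the exact value of $\NEG$ would therefore solve all of these, even if it worked only for models with one parameter. This obstruction is conditional, and we do not know whether computing $\NEG$ is NP-hard.

The models in the last theorem are written out in Section~\ref{sec:trees}.

\begin{theorem}\label{thm:trees}
Let $\Sigma$ be a linear compartment model on a bidirected tree with $n$ vertices, with one leak and one observed compartment, both in any position. Suppose that every rate is an unknown affine function of a known constant input. Then
\[
\NEL(\Sigma)=\NEG(\Sigma)=\min(n+1,5).
\]
\end{theorem}

\section{The exact number of experiments (proofs of Theorems~\ref{thm:main} and~\ref{thm:function})}\label{sec:proof}

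\begin{notation}
Put $K_r:=k(\bar z_1,\ldots,\bar z_r)$ and $E_r:=\C(\bar a_1,\ldots,\bar a_r)$. Let $\Omega$ be an algebraic closure of $\bigcup_rK_r$. Let $X$ be the closure, over $\Omega$, of the image of the rational map $\bar z\mapsto\bar a$, and let $F\subset k$ be its field of definition.
\end{notation}

The variety $X$ is irreducible. Since $\bar z_i$ is algebraically independent over $k(\bar z_j\mid j\ne i)$, we have:
\begin{equation}\label{eq:generic}
\text{a variety defined over the algebraic closure of $k(\bar z_j\mid j\neq i)$ that contains $\bar a_i$ contains $X$.}
\end{equation}
In the same way, a polynomial over $k$ vanishes at $(\bar a_1,\ldots,\bar a_r)$ if and only if it vanishes on $X^r$.

The following order bound is known \cite{HOPY,DPR}. We include its proof in the form we need.

\begin{lemma}\label{lem:truncate}
The field $\E_r$ is generated over $E_r$ by the derivatives of the inputs of order greater than $N$.
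\end{lemma}

\begin{proof}
It suffices to treat $r=1$. Let $M_j:=\C\langle\bar u\rangle(\bar y,\ldots,\bar y^{(j-1)})$, with $M_0=\C\langle\bar u\rangle$. These fields lie in $M_0(\bar\mu,\bar x)$, which has transcendence degree $N$ over $M_0$. So $M_{j+1}$ is algebraic over $M_j$ for some $j\leqslant N$. The derivation maps $M_j$ into $M_{j+1}$. By \ref{F2}, $M_{j+1}$ is a differential field, so it equals $\E_1$.
\end{proof}

These higher derivatives are algebraically independent over $K_r$. By \ref{F1}, we may therefore replace $\E_r$ by $E_r$ in the definitions of $G_r$, $L_r$, and the defects, and in the statements of Theorems~\ref{thm:main} and~\ref{thm:function}. We do so throughout this section.

\begin{lemma}\label{lem:drop}
For every subfield $B\subset k$ and every $s\geqslant0$, we have $\df(\Sigma_s\mid B)\geqslant\df(\Sigma_{s+1}\mid B)$. Equality holds if and only if $F$ is algebraic over $BE_s$.
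\end{lemma}

\begin{proof}
Let $M:=BE_s\subset K_s$. By \eqref{eq:generic}, $\bar a_{s+1}$ has transcendence degree $\dim X$ over $Mk$. Computing the transcendence degree of $Mk(\bar a_{s+1})$ over $M$ in two ways gives
\[
\df(\Sigma_s\mid B)-\df(\Sigma_{s+1}\mid B)=\trdeg_M M(\bar a_{s+1})-\dim X.
\]
Let $Y$ be the smallest variety containing $\bar a_{s+1}$ that is defined over the algebraic closure of $M$. It is irreducible, of dimension $\trdeg_M M(\bar a_{s+1})$, and it contains $X$ by \eqref{eq:generic}. So the difference is nonnegative, and it is zero exactly when $X=Y$. By the minimality of $Y$, this happens exactly when $X$ is defined over the algebraic closure of $M$.
\end{proof}

\begin{proposition}\label{prop:minpoly}
Let $r\geqslant1$, and let $h\in k$ be algebraic over $G_rE_{r-1}$. Then the minimal polynomial of $h$ over $E_r$ has its coefficients in $G_r$.
\end{proposition}

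\begin{proof}
For $1\leqslant i\leqslant r$, put
\[
E^{[i]}:=\C(\bar a_j\mid j\leqslant r,\ j\ne i),\qquad K^{[i]}:=k(\bar z_j\mid j\leqslant r,\ j\ne i).
\]
A permutation of the experiments induces an automorphism of $K_r$ over $k$. It fixes $h$ and $G_r$, so $h$ is algebraic over $G_rE^{[i]}$ for every $i$.

Let $P$ be the minimal polynomial of $h$ over $E_r$. Since $G_rE^{[i]}\subset E_r$, the polynomial $P$ divides the minimal polynomial of $h$ over $G_rE^{[i]}$. Hence all roots of $P$, and so all its coefficients, are algebraic over $K^{[i]}$. The coefficients lie in $K_r$, so they lie in $K^{[i]}$ by \ref{F1}. As this holds for every $i$, they involve none of $\bar z_1,\ldots,\bar z_r$. Thus they belong to $k\cap E_r=G_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:function}]
Apply Proposition~\ref{prop:minpoly} with $r+1$ in place of $r$.
\end{proof}

\begin{proposition}\label{prop:boot}
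For every $r\geqslant1$, we have $G_r\subset F$. If $F$ is algebraic over $G_rE_{r-1}$, then $G_r=F$.
\end{proposition}

\begin{proof}
Write $h\in G_r$ as $P(\bar a_1,\ldots,\bar a_r)/Q(\bar a_1,\ldots,\bar a_r)$ with polynomials $P,Q$ over $\C$. Then $P-hQ$ vanishes on $X^r$, and $Q$ does not. Every $\sigma\in\operatorname{Aut}(\Omega/F)$ preserves $X^r$, so $P-\sigma(h)Q$ also vanishes on it. Hence $\sigma(h)=h$, and $h\in F$ by \ref{F3}.

Now suppose that $F$ is algebraic over $G_rE_{r-1}$. By Proposition~\ref{prop:minpoly}, $F$ is algebraic over $G_r$. Let $\sigma\in\operatorname{Aut}(\Omega/E_r)$. It fixes $G_r$, so $\sigma(F)$ is algebraic over $G_r\subset k$. Thus $\sigma(X)$ is defined over the algebraic closure of $k$. It contains $\sigma(\bar a_1)=\bar a_1$, so it contains $X$ by \eqref{eq:generic}. Both varieties are irreducible of the same dimension, so they coincide. By \ref{F4} and \ref{F3}, $F\subset E_r$, that is, $F\subset G_r$.
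\end{proof}

The nonincreasing sequence $\df(\Sigma_s)$ has two equal consecutive terms. By Lemma~\ref{lem:drop} and Proposition~\ref{prop:boot}, it follows that $\bigcup_sG_s=F$, as was shown in \cite{allident}. By Theorem~\ref{thm:function}, $\bigcup_sL_s$ is then the algebraic closure of $F$ in $k$. Consequently, for $r\geqslant1$,
\begin{equation}\label{eq:viaF}
\begin{aligned}
\NEG(\Sigma)\leqslant r&\iff F\subset E_r,\\
\NEL(\Sigma)\leqslant r&\iff F\text{ is algebraic over }E_r.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:tangent}
The entries of $\Theta_1$ lie in $F(\bar a_1)$. If $r\geqslant1$ and these entries are algebraic over $E_r$, then $E_r(\Theta_1)=FE_r$.
\end{proposition}

\begin{proof}
Consider the matrix $J$ for the first experiment. By the chain rule, its rows are tangent to $X$ at the generic point $\bar a_1$. By the Jacobian criterion, its rank is $\rho:=\dim X$. So its row space is the tangent space. This space is the kernel of the Jacobian at $\bar a_1$ of generators of the ideal of $X$, which may be chosen over $F$. Hence its reduced echelon basis $\Theta_1$ has entries in $F(\bar a_1)$.

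The rows of $\Theta_1$ are $K_1$-linear combinations of the rows of $J$. They therefore have the form $\Delta_1(\bar a_1),\ldots,\Delta_\rho(\bar a_1)$, where each $\Delta_i$ is a $K_1$-linear combination of the partial derivatives with respect to $\bar z_1$. We regard the $\Delta_i$ as derivations of $K_r$ that vanish on $k(\bar z_2,\ldots,\bar z_r)$. They have two properties.
\begin{itemize}
\item They preserve $k(\bar a_1)$, by the first paragraph. Their restrictions are $\rho$ linearly independent derivations of this field over $k$, so they span all such derivations. An element of $k(\bar a_1)$ annihilated by every $\Delta_i$ is thus algebraic over $k$, and it lies in $k$ by \ref{F1}.
\item They map $E_r$ into $M:=E_r(\Theta_1)$. Under our hypothesis $M$ is algebraic over $E_r$, so they preserve $M$ by \ref{F2}.
\end{itemize}

Fix $d$, and let $m_1,\ldots,m_q$ be the values at $\bar a_1$ of all monomials of degree at most $d$. Let $U\subset k(\bar a_1)^q$ be the solution space of the linear equations
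\begin{equation}\label{eq:wronskian}
c_1\,\delta(m_1)+\ldots+c_q\,\delta(m_q)=0,
\end{equation}
where $\delta$ ranges over all compositions of the $\Delta_i$, including the identity. The coefficients of these equations lie in $M$, so the reduced echelon basis of $U$ has entries in $M$.

Applying $\Delta_i$ to \eqref{eq:wronskian} and subtracting the equation for $\Delta_i\delta$ shows that $\Delta_i(U)\subset U$. If $\bar c$ is a vector of the reduced echelon basis, then $\Delta_i(\bar c)$ lies in $U$ and is zero in all pivot positions. So $\Delta_i(\bar c)=0$ for every $i$, and $\bar c\in k^q$.

Finally, $U\cap k^q$ consists exactly of the coefficient vectors of the polynomials over $k$ of degree at most $d$ that vanish on $X$. We have found a basis of this $k$-space with entries in $M$. Since $d$ is arbitrary, $F\subset M$. The inclusion $M\subset FE_r$ follows from the first paragraph.
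\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (a) and (d), and the statement about $\NEL$, follow from \eqref{eq:viaF} and Proposition~\ref{prop:tangent}. Since $G_r\subset E_r$, Lemma~\ref{lem:drop} gives a chain
\[
\ell-\trdeg_{\C}G_r=\df(\Sigma_0\mid G_r)\geqslant\ldots\geqslant\df(\Sigma_{r-1}\mid G_r)\geqslant\df(\Sigma_r\mid G_r)=\df(\Sigma_r).
\]
If (a) holds, then $G_r=F$, so all terms are equal by Lemma~\ref{lem:drop}. This is (c), and (c) implies (b). If (b) holds, then $F$ is algebraic over $G_rE_{r-1}$ by the same lemma. Proposition~\ref{prop:boot} gives $G_r=F$, which is (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cert}]
For (1), use $\df(\Sigma_{r-1}\mid B)\geqslant\df(\Sigma_{r-1}\mid G_r)\geqslant\df(\Sigma_r)$ and condition (b).

In (2), Lemma~\ref{lem:drop} gives $F\not\subset L_{r-1}$, so $\NEG(\Sigma)\geqslant r$. If equality holds, then $G_r=F\not\subset L_{r-1}$. Conversely, adjoining any $h\in G_r\setminus L_{r-1}$ lowers $\df(\Sigma_{r-1})$ by one, so (1) applies with $B=\C(h)$.
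\end{proof}

\begin{example}
Consider $x'=0$, $y_1=x$, $y_2=\mu x+\mu^2$, from \cite[Example~2.14]{HOPY}. Apart from zero columns, $\Theta=(1,\ \mu)$. The entry $\mu$ has degree two over $\C(y_1,y_2)$, so $\NEL=1$ and $\NEG=2$. If $\mu^2$ is replaced by $\mu$ in the model, then $\Theta$ and all defects stay the same, but $\mu=y_2/(y_1+1)$ and $\NEG=1$. So no formula involving only the numbers $\df(\Sigma_r)$ can give $\NEG$.
\end{example}

\begin{remark}
One cannot conclude $h\in G_{r+1}$ in Theorem~\ref{thm:function}. Take $w'=0$ with outputs $w$, $\mu_d^2$, and $p(w)=\mu_0+\ldots+\mu_dw^d$. Then $\mu_d\in L_1\cap G_{d+1}$. However, $\mu_d\notin G_d$: replacing $p(w)$ by $p(w)-2\mu_d\prod_{i\leqslant d}(w-w_i)$ changes the sign of $\mu_d$ and preserves the data of $d$ experiments.
\end{remark}

\section{Algorithm and complexity (proof of Theorem~\ref{thm:complexity})}\label{sec:alg}

\subsection{Algorithm}

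\begin{algorithm}[Reducing $\NEG(\Sigma)$ to one identifiability test]\label{alg}
\begin{description}
\item[]
\item[In:] a model $\Sigma$ and a bound on the probability of error.
\item[Out:] $r$, $\Sigma^\sharp$, and $\nu$ as in Theorem~\ref{thm:complexity}(1).
\end{description}
\begin{enumerate}
\item Compute $r=\NEL(\Sigma)$ by \cite[Algorithm~1]{OPPS}.
\item Construct straight-line programs for $\bar a$ and $J$ from Definition~\ref{def:theta}.
\item Evaluate $J$ at a random point, and choose a nonsingular submatrix $J_{R,C}$ of maximal size there. Let $J_R$ consist of the rows of $J$ indexed by $R$. Construct a program for the entries $\theta_1,\ldots,\theta_q$ of $J_{R,C}^{-1}J_R$ in the variables $\bar\mu,\bar z_1$.
\item Return the model $\Sigma^\sharp$ without states or inputs, with parameters $\bar\mu,\bar z_1,\ldots,\bar z_r,\gamma_1,\ldots,\gamma_q,\nu$ and outputs
\[
\bar a_1,\ \ldots,\ \bar a_r,\quad\gamma_1,\ \ldots,\ \gamma_q,\quad \nu+\gamma_1\theta_1+\ldots+\gamma_q\theta_q.
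\]
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(1)]
Step 1 is a polynomial Monte Carlo algorithm by \cite[Proposition~6.5]{OPPS}, and $r\leqslant\max(\ell,1)$. For step 2, perform $N$ Picard iterations for \eqref{eq:sigma} on power series truncated at order $N$, with indeterminate initial values and input derivatives, and then evaluate $\bar g$. Each operation on series takes $O(N^2)$ scalar operations. This gives a program of polynomial length for $\bar a$, and the chain rule gives one for $J$. Matrix inversion also has a program of polynomial length. Divisions are removed by computing numerators and denominators separately.

A fixed nonzero minor of $J$ of maximal size, and all denominators in these programs, have degree at most exponential in the program length. By the Schwartz--Zippel lemma, random integers with polynomially many digits give the correct rank in step 3 with the required probability.

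Suppose that $r$ and the rank are correct. Each of the matrices $J_{R,C}^{-1}J_R$ and $\Theta_1$ is obtained from the other by multiplying it by the inverse of one of its square submatrices. So their entries generate the same field. Put $h:=\sum_j\gamma_j\theta_j$. Since $\nu+h$ is transcendental over $K_r(\bar\gamma)$, fact \ref{F1} gives
\[
\nu\in E_r(\bar\gamma,\nu+h)\iff h\in E_r(\bar\gamma)\iff\theta_1,\ldots,\theta_q\in E_r.
\]
For the last implication from left to right, differentiate with respect to $\gamma_j$ and use \ref{F1} again. By Theorem~\ref{thm:main}(d), the last condition means $\NEG(\Sigma)\leqslant r$. Now apply \eqref{eq:old}.
\end{proof}

Any global identifiability test, for example that of \cite{HOPY}, can be used on $\Sigma^\sharp$.

\subsection{Hardness}

Given a tuple $\bar\varphi$ of rational functions in variables $\bar\xi$, a function $h\in\C(\bar\xi)$, and $r\geqslant1$, define a model with parameters $c_0,\ldots,c_{r-1}$:
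\[
\Gamma_r(\bar\varphi,h):\qquad\bar\xi'=0,\quad w'=0,\quad\bar y=\bigl(\bar\varphi(\bar\xi),\ w,\ h(\bar\xi)+c(w)\bigr),\qquad c(w):=\sum_{j<r}c_jw^j.
\]

\begin{lemma}\label{lem:gadget}
Suppose that $h$ is algebraic over $\C(\bar\varphi)$. Then $\Gamma_r(\bar\varphi,h)$ has $\NEL=r$. It has $\NEG=r$ if and only if $h\in\C(\bar\varphi)$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:proof} and omit the derivatives of the outputs, which vanish. We first show that $F=k$. Let $Z$ be the closure of the image of $(\bar\varphi,h)$. Then
\[
X=\{(\bar v,w,s)\mid(\bar v,s-c(w))\in Z\}.
\]
The generic fiber of $X$ over the coordinates $(\bar v,w)$ is finite and nonempty. If $\sigma(X)=X$, then this fiber is invariant under translation by $\sum_j(\sigma(c_j)-c_j)w^j$. In characteristic zero, the translation must be trivial. So $\sigma$ fixes every $c_j$, and $F=k$.

Put $s_i:=h(\bar\xi_i)+c(w_i)$. The values $c(w_1),\ldots,c(w_r)$ are algebraic over $E_r$, and by interpolation so is $k$. On the other hand, $E_{r-1}\subset\C(\bar\xi_i,w_i,c(w_i)\mid i<r)$, and $k$ has transcendence degree one over the latter field. Thus $\NEL=r$.

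If $h\in\C(\bar\varphi)$, interpolation gives $k\subset E_r$. Conversely, suppose that $k\subset E_r$. Then
\[
h(\bar\xi_1)=s_1-c(w_1)\in\C(\bar\varphi(\bar\xi_1))(\bar\xi_2,\ldots,\bar\xi_r,w_1,\ldots,w_r,s_1,\ldots,s_r).
\]
The Vandermonde matrix of $w_1,\ldots,w_r$ is invertible, so the elements in the second pair of parentheses are algebraically independent over $\C(\bar\xi_1)$. By \ref{F1}, $h\in\C(\bar\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(2)]
Let $h$ be a function of the parameters of an arbitrary model. By Lemma~\ref{lem:truncate}, $h\in G_1$ if and only if $h\in\C(\bar a)$, and $\bar a$ has a program of polynomial length. Comparing the ranks of two Jacobians at a random point decides whether $h$ is algebraic over $\C(\bar a)$. If it is not, then $h\notin G_1$. If it is, apply Lemma~\ref{lem:gadget} with $\bar\xi=(\bar\mu,\bar z)$ and $\bar\varphi=\bar a$.

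For tensors $T_0,T_1$, we use the familiar device of turning an isomorphism into a symmetry of an unordered pair. Let $\bar\xi$ consist of a variable $s$ and the entries of six $d\times d$ matrices $A_j,B_j,C_j$, where $j=0,1$. Put
\[
v_j:=(A_j\otimes B_j\otimes C_j)T_j,\qquad\bar\varphi:=\bigl(s^2,\ v_0+v_1,\ s(v_0-v_1)\bigr),\qquad h:=s.
\]
Let $O_j$ be the orbit closure of $T_j$. Then $\C(\bar\varphi,s)=\C(s,v_0,v_1)$ is the function field of $\C\times O_0\times O_1$, and it has degree at most two over $\C(\bar\varphi)$.

If the degree is two, the nontrivial automorphism sends $s$ to $-s$, so it exchanges $v_0$ and $v_1$. Then $v_0$ and $v_1$ satisfy the same polynomial equations, and $O_0=O_1$. Conversely, if $O_0=O_1$, then $(s,v_0,v_1)\mapsto(-s,v_1,v_0)$ is an automorphism fixing $\bar\varphi$. An orbit is open and dense in its closure, so $O_0=O_1$ means that $T_0$ and $T_1$ are isomorphic. By Lemma~\ref{lem:gadget}, this happens if and only if $\NEG(\Gamma_r(\bar\varphi,s))=r+1$.
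\end{proof}

\section{Compartment models with controlled rates (proof of Theorem~\ref{thm:trees})}\label{sec:trees}

We follow the construction in \cite[Example~6.9]{OPPS}. Take a directed graph on the vertices $1,\ldots,n$, with a rate $a_{ji}$ for each edge $i\to j$ and a leak $a_{01}$ from vertex $1$. Let $d_i$ be the sum of the rates leaving $i$, including the leak if $i=1$. The matrix $A$ has the diagonal entries $-d_i$ and the entries $A_{ji}=a_{ji}$ for the edges; its other entries are zero. Set $a_{ij}=b_{ij}+c_{ij}w$ for all rates, where the $b_{ij},c_{ij}$ are the parameters $\bar\mu$. For an observed compartment $o$, the model is
\[
w'=0,\qquad\bar x'=A(w)\bar x,\qquad\bar y=(w,x_o).
\]
Write
\[
\chi(\lambda,w):=\det(\lambda I-A(w))=\lambda^n+e_1(w)\lambda^{n-1}+\ldots+e_n(w),\qquad\deg e_j\leqslant j,
\]
and let $\psi_v$ be the principal minor of $\lambda I-A$ obtained by deleting the vertex $v$.

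\begin{lemma}\label{lem:data}
Suppose that $\chi$ is irreducible in $\lambda$ when the rates are regarded as indeterminates. Then $G_r$, $L_r$, and the relative defects can be computed with $\E_r$ replaced by
\[
D_r:=\C\bigl(w_i,e_j(w_i)\mid i\leqslant r,\ j\leqslant n\bigr).
\]
\end{lemma}

\begin{proof}
The field $k(w,\bar x)$ is purely transcendental over the field generated by the rates, so $\chi$ stays irreducible over it. Hence every nonzero row or column vector is cyclic for $A$. Put $y:=x_o$. Then $y,\ldots,y^{(n-1)}$ are independent linear forms in $\bar x$ over $k(w)$. The matrix $(y^{(i+j)})_{0\leqslant i,j<n}$ is the product of the matrix of these forms with $(\bar x,A\bar x,\ldots,A^{n-1}\bar x)$, so it is invertible. The equation $y^{(n)}+e_1y^{(n-1)}+\ldots+e_ny=0$ and its first $n-1$ derivatives now give $e_j\in\C\langle y\rangle$. Thus $\E_r$ is generated over $D_r$ by the $y_i^{(j)}$ with $j<n$. These are algebraically independent over $k(w_1,\ldots,w_r)$, and \ref{F1} applies.
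\end{proof}

\subsection{Trees}

Let the graph be a bidirected tree. There are $2n-1$ rates and $4n-2$ parameters. The tree can be built from vertex $1$ by attaching leaves, an induction also used for tree models in \cite{BGMSS}. Attach a leaf to a vertex $v$, with rate $\alpha$ towards $v$ and rate $\beta$ away from $v$. The new characteristic polynomial is
\begin{equation}\label{eq:leaf}
\chi^+=(\lambda+\alpha)(\chi+\beta\psi_v)-\alpha\beta\psi_v=(\lambda+\alpha)\chi+\lambda\beta\psi_v.
\end{equation}

\begin{lemma}\label{lem:irred}
Regard the rates as indeterminates. Then $\chi$ is irreducible in $\lambda$. If $n=3$, then, for every $v$, the pair $(\chi,\psi_v)$ determines the rates up to finitely many choices.
\end{lemma}

\begin{proof}
For an edge $\{i,j\}$, put $\pi_{ij}:=a_{ij}a_{ji}$. The rates are rational functions of the $d_i$ and $\pi_{ij}$. Indeed, root the tree at vertex $1$ and work upwards from the leaves. The rate from $i$ to its parent, or the leak if $i=1$, equals $d_i-\sum_j\pi_{ij}/a_{ij}$, with $j$ running over the children of $i$. Dividing each $\pi_{ij}$ by the upward rate gives the downward rate. So the $2n-1$ elements $d_i,\pi_{ij}$ are independent generators of the field of rates.

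The polynomials $\chi$ and $\psi_v$ belong to $\C[\lambda,\bar d,\bar\pi]$. In these variables, attaching a leaf replaces $\chi$ by $(\lambda+d_{n+1})\chi-\pi_{v,n+1}\psi_v$. If $\chi$ is irreducible, then this polynomial is linear in $\pi_{v,n+1}$ with coprime coefficients, so it is irreducible too. Induction and Gauss's lemma give the first claim.

For $n=3$, let the tree be the path $i$--$j$--$m$. If $v=i$, then
\[
\chi=(\lambda+d_i)\psi_i-\pi_{ij}(\lambda+d_m),\qquad\psi_i=(\lambda+d_j)(\lambda+d_m)-\pi_{jm},
\]
and division with remainder recovers $\bar d$ and $\bar\pi$. If $v=j$, then $\psi_j=(\lambda+d_i)(\lambda+d_m)$ gives $d_i,d_m$ up to order, and
\[
\chi=(\lambda+d_j)\psi_j-\pi_{ij}(\lambda+d_m)-\pi_{jm}(\lambda+d_i)
\]
gives the rest.
\end{proof}

\begin{notation}
A dot denotes the first-order variation along a tangent vector $\dot\mu\in\C^{4n-2}$ to the parameter space. Let $\Pol_j$ be the space of polynomials in $w$ of degree at most $j$, and let $V_n:=\bigoplus_{j=1}^n\Pol_j\lambda^{n-j}$. Then $\dot\chi\in V_n$ and $\dim V_n=n(n+3)/2$.
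\end{notation}

\begin{proposition}\label{prop:rank}
The following hold at a generic point of the parameter space.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $n\leqslant4$, then $\dot\mu\mapsto\dot\chi$ maps onto $V_n$.
\item If $n\geqslant4$ and $w_1,\ldots,w_4$ are generic, then $\dot\mu\mapsto\bigl(\dot\chi(\lambda,w_1),\ldots,\dot\chi(\lambda,w_4),\dot e_4\bigr)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Both conditions are open, so it suffices to check each at one point. By \eqref{eq:leaf},
\begin{equation}\label{eq:variation}
\dot\chi^+=(\lambda+\alpha)\dot\chi+\dot\alpha\chi+\dot\beta\lambda\psi_v+\lambda\beta\dot\psi_v,\qquad\dot\alpha,\dot\beta\in\Pol_1.
\end{equation}
Restriction to the line $\lambda=-\alpha(w)$ maps $V_{n+1}$ onto $\Pol_{n+1}$ with kernel $(\lambda+\alpha)V_n$. Let $P$ and $Q$ be the restrictions of $\chi$ and $\lambda\psi_v$.

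Suppose that $n\geqslant2$. By Lemma~\ref{lem:irred}, the resultant of $\chi$ and $\lambda\psi_v$ in $\lambda$ is a nonzero polynomial in the rates. For generic parameters, these two polynomials, which are monic in $\lambda$, therefore define plane curves of degree $n$ without a common component. For generic $\alpha$, the polynomials $P,Q$ are then coprime and of degree $n$. Hence
\begin{equation}\label{eq:four}
W:=\Pol_1P+\Pol_1Q\quad\text{has dimension }4.
\end{equation}
In each step below, the parameters of the smaller tree and $\alpha$ are generic, and only $\beta$ is specialized.

\emph{At most three vertices.} The case $n=1$ is immediate. For $n=2$, we have $e_1=a_{01}+a_{21}+a_{12}$ and $e_2=a_{01}a_{12}$. These take all values in $\Pol_1\times\Pol_2$, so the differential is generically onto. To pass from two vertices to three, take $\beta=0$. The image of \eqref{eq:variation} contains $(\lambda+\alpha)V_2$ and restricts onto $W=\Pol_3$, so it equals $V_3$.

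\emph{From three vertices to four.} For $n=3$, the map $\dot\mu\mapsto\dot\chi$ is a surjection $\C^{10}\to V_3$, so its kernel is spanned by one vector $\kappa$. Let $\eta$ be the variation of $\psi_v$ along $\kappa$. We have $\eta\ne0$. Otherwise, by Lemma~\ref{lem:irred} and the Jacobian criterion, the variations of all rates would vanish for generic $w$, giving $\kappa=0$. Let $R$ be the restriction of $\lambda\eta$ to the line $\lambda=-\alpha(w)$.

We claim that $P,Q,R$ are linearly independent. At the root of $\alpha$, both $Q$ and $R$ vanish and $P$ does not. So a linear relation can involve only $Q$ and $R$. It would mean that a nonzero member of the pencil spanned by $\psi_v$ and $\eta$ vanishes on the line; these two polynomials are independent because $\deg_\lambda\eta<\deg_\lambda\psi_v$. But the lines contained in members of a pencil form a family of dimension at most one, and our line is generic. This proves the claim.

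It follows that $\Pol_1R\not\subset W$. Indeed, suppose that $R=p_1P+q_1Q$ and $wR=p_2P+q_2Q$ with $p_i,q_i\in\Pol_1$. Then $(wp_1-p_2)P+(wq_1-q_2)Q=0$. Since $P,Q$ are coprime cubics, $wp_1=p_2$ and $wq_1=q_2$. So $p_1,q_1$ are constants, contrary to the claim.

Choose $\beta_0\in\Pol_1$ with $\beta_0R\notin W$, and put $\beta=\varepsilon\beta_0$. As a basis of the tangent space $\C^{14}$, take nine vectors complementary to $\kappa$, four vectors for $(\dot\alpha,\dot\beta)$, and $\kappa/\varepsilon$. As $\varepsilon\to0$, the images of the first nine under \eqref{eq:variation} tend to a basis of $(\lambda+\alpha)V_3$. The images of the other five do not depend on $\varepsilon$, and they restrict to a basis of $W+\C\beta_0R=\Pol_4$. So the differential is bijective for small $\varepsilon\ne0$. This proves (1). It also proves (2) for $n=4$, because $\dot e_1,\dot e_2,\dot e_3$ are determined by their values at four points.

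\emph{From $n\geqslant4$ vertices to $n+1$.} Take $\beta=0$. By \eqref{eq:four}, evaluation at four generic points $w_i$ is injective on $W$. Suppose that $\dot\chi^+(\lambda,w_i)=0$ for all $i$ and that $\dot e_4^+=0$. Restricting \eqref{eq:variation} to the line, we see that $\dot\alpha P+\dot\beta Q$ vanishes at every $w_i$. So $\dot\alpha=\dot\beta=0$, and $\dot\chi^+=(\lambda+\alpha)\dot\chi$. Hence $\dot\chi(\lambda,w_i)=0$ for all $i$, and in particular $\dot e_3=0$. Then $\dot e_4=\dot e_4^+-\alpha\dot e_3=0$, and $\dot\mu=0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Lemmas~\ref{lem:data} and~\ref{lem:irred}, we can work with the fields $D_r$.

Let $n\leqslant3$, and let $B$ be generated by all coefficients of $\chi(\lambda,w)$. Interpolation gives $D_{n+1}=B(w_1,\ldots,w_{n+1})$, so $B\subset G_{n+1}$. Both $\df(\Sigma_n\mid B)$ and $\df(\Sigma_{n+1})$ equal $\trdeg_Bk$, so $\NEG(\Sigma)\leqslant n+1$ by Corollary~\ref{cor:cert}. By Proposition~\ref{prop:rank}(1), the coefficients of $\chi$ are algebraically independent. The $n+1$ coefficients of $e_n$ cannot all be algebraic over the $w_i$, the other coefficients, and $n$ values of $e_n$. Hence $B\not\subset L_n$ and $\NEL(\Sigma)\geqslant n+1$.

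Let $n\geqslant4$, and let $B$ be generated by the five coefficients of $e_4$. Interpolation gives $B\subset G_5$. By Proposition~\ref{prop:rank}(2) and the Jacobian criterion, $k$ is algebraic over $BD_4$. Thus
\[
\df(\Sigma_4\mid B)=\df(\Sigma_5)=0,
\]
and Corollary~\ref{cor:cert} gives $\NEG(\Sigma)\leqslant5$. Since $\deg e_1\leqslant1$ and $\deg e_2\leqslant2$, the transcendence degree of $D_4$ over $\C(w_1,\ldots,w_4)$ is at most $2+3+4(n-2)=4n-3$. This is less than the number of parameters, so $L_4\ne k=L_5$ and $\NEL(\Sigma)=5$.

In both cases, the inequality $\NEL(\Sigma)\leqslant\NEG(\Sigma)$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:leak}
Catenary and mammillary models are the cases of a path and a star. For them, \cite[Example~6.9]{OPPS} reports $\NEL=4$ for $n=3$ and $\NEL=5$ for $4\leqslant n\leqslant15$, and leaves two possibilities for $\NEG$. Theorem~\ref{thm:trees} agrees with these values and selects the smaller possibility for every $n$. The figure in \cite{OPPS} shows a leak only for the cycle. We include one for the trees because the reported values require it: without a leak $e_n=0$, and interpolation shows that three experiments suffice for $n=3$.
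\end{remark}

\subsection{Cycles}

The conjecture in \cite[Remark~6.11]{OPPS} says that the computed values of $\NEL$ persist for all larger $n$. Its remaining case is the cycle.

\begin{proposition}\label{prop:cycle}
For the directed cycle $1\to2\to\ldots\to n\to1$ with a leak from vertex $1$ and $n\geqslant4$, we have $\NEL(\Sigma)=3$.
\end{proposition}

\begin{proof}
Here $\chi=\prod_i(\lambda+d_i)-\pi$, where $\pi=a_{21}d_2\cdots d_n$. The elements $\bar d,\pi$ are independent generators of the field of rates, so $\chi$ is irreducible and Lemma~\ref{lem:data} applies. There are $2n+2$ parameters, so $\df(\Sigma_2)\geqslant2$. It remains to show that $\df(\Sigma_3)=0$.

The coefficients $e_1,\ldots,e_{n-1}$ are elementary symmetric functions of $\bar d$. The kernel of their differential with respect to $\bar d$ is spanned by the vector $v(w)$ with entries $1/\prod_{j\ne i}(d_i(w)-d_j(w))$. For generic parameters, $v$ has a simple pole where $d_i=d_j$. Its residue is a nonzero multiple of the difference of the $i$-th and $j$-th coordinate vectors. So the values of $v$ span a space of dimension at least $n-1\geqslant3$, and $v(w_1),v(w_2),v(w_3)$ are independent for generic $w_s$.

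Suppose that $\dot\chi(\lambda,w_s)=0$ for $s=1,2,3$. Then the variation of $\bar d$ at $w_s$ is a multiple of $v(w_s)$. This variation is affine in $w$, so its three values satisfy a linear relation with nonzero coefficients. Hence it is zero. Then $\dot\pi(w_s)=0$ gives $\dot a_{21}=0$, so $\dot\mu=0$. The Jacobian criterion gives $\df(\Sigma_3)=0$.
\end{proof}

\section{Model theory and the exact number of experiments}\label{sec:mt}

In the dictionary of \cite[Section~7]{OPPS}, experiments are independent realizations of a stationary type, and $F$ is its canonical base. Proposition~\ref{prop:boot} has a counterpart in every stable theory, with no assumption on ranks. We work with imaginaries and use the basic properties of forking from \cite[Chapter~1]{Pillay}.

\begin{proposition}
In a stable theory, let $p$ be a stationary type over a definably closed set $A$. Let $a_1,\ldots,a_r$, where $r\geqslant1$, be independent realizations of $p$, and put $G:=A\cap\dcl(a_1,\ldots,a_r)$. Then
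\[
\cb(p)\subset\dcl(a_1,\ldots,a_r)\iff\cb(p)\subset\acl(G,a_1,\ldots,a_{r-1}).
\]
\end{proposition}

\begin{proof}
Since $\cb(p)\subset A$, the left side implies the right. Assume the right side, and take $h\in\cb(p)$. The $a_i$ form an indiscernible set over $A$, so $h\in\acl(G,a_j\mid j\ne i)$ for every $i$. Let $c$ code the finite set of conjugates of $h$ over $a_1,\ldots,a_r$. Then $c\in\acl(A,a_j\mid j\ne i)$ for every $i$, and independence gives $c\in\acl(A)$. Also $c\in\dcl(a_1,\ldots,a_r)$. The type of $(a_1,\ldots,a_r)$ over $A$ is stationary, so $c\in A$ and hence $c\in G$. Therefore $\cb(p)\subset\acl(G)$.

The global nonforking extension of $p$ is thus the unique global nonforking extension of the strong type of $a_1$ over $G$. An automorphism fixing $G$ and $a_1$ fixes this strong type, so it fixes $\cb(p)$. Hence $\cb(p)\subset\dcl(G,a_1)\subset\dcl(a_1,\ldots,a_r)$.
\end{proof}

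\end{document}
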